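\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\e}{\mathrm e}
\newcommand{\rmH}{\mathrm H}
\newcommand{\T}{\mathrm T}
\newcommand{\rmU}{\mathrm U}
\DeclareMathOperator{\hdeg}{hdeg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Euler characteristics and homological degrees]{The first Euler characteristics and the homological degrees via one filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \emph{Mathematics Subject Classification:} 13H15, 13D40, 13D45.}

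\begin{abstract}
Goto and Ozeki determined when the first Euler characteristic $\chi_1(Q;M)$ of a module $M$ relative to a parameter ideal $Q$ reaches its upper bound $\hdeg_Q(M)-\e_Q^0(M)$. This note gives a short proof of their theorem by counting lengths along one filtration of $M$. The count works for every ideal primary to the maximal ideal. It also leads to a short proof of their criterion in terms of the first Hilbert coefficient.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

The homological degree of Vasconcelos \cite{V,DGV} corrects the multiplicity of a module by terms which measure its failure to be Cohen--Macaulay. Ghezzi, Goto, Hong, Ozeki, Phuong, and Vasconcelos \cite{GGHOPV} used it to bound the first Euler characteristics and the first Hilbert coefficients of parameter ideals. Goto and Ozeki \cite{GO} then described the cases of equality; see \cite{GH} for a survey. The aim of this note is to prove the theorems of \cite{GO} more simply.

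We first set up the notation. Let $(A,\m)$ be a complete Noetherian local ring of dimension $d>0$ with infinite residue field, $I$ an $\m$-primary ideal, and $M$ a finitely generated $A$-module of dimension $s$, where $\dim(0)=-\infty$. Length is denoted by $\ell$. The Hilbert coefficients of $M$ are defined by
\[
\ell(M/I^{n+1}M)=\sum_{i=0}^s(-1)^i\e_I^i(M)\binom{n+s-i}{s-i}\qquad(n\gg0).
\]
We write $M_j=\Hom_A(\rmH_\m^j(M),\mathrm E_A(A/\m))$ for the Matlis dual of the $j$th local cohomology module. It is finitely generated of dimension at most $j$, so the following recursion makes sense.

\begin{defn}[\cite{V}]
The \emph{homological degree} $\hdeg_I(M)$ is $\ell(M)$ if $s\le0$, and otherwise
\[
\hdeg_I(M)=\e_I^0(M)+\sum_{j=0}^{s-1}\binom{s-1}{j}\hdeg_I(M_j).
\]
\end{defn}

\begin{defn}
The \emph{homological torsions} of $M\neq(0)$ are
\[
\T_I^i(M)=\sum_{j=1}^{s-i}\binom{s-i-1}{j-1}\hdeg_I(M_j)\qquad(1\le i\le s-1).
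\]
We complete the list by $\T_I^0(M)=\e_I^0(M)$ and $\T_I^s(M)=\ell(\rmH_\m^0(M))$. These two conventions agree when $s=0$.
\end{defn}

Since $\sum_{i=1}^{s-j}\binom{s-i-1}{j-1}=\binom{s-1}{j}$, we have
\begin{equation}\label{sum}
\hdeg_I(M)=\sum_{i=0}^s\T_I^i(M).
\end{equation}

If $s=d$ and $Q$ is a parameter ideal of $A$, the first Euler characteristic of the Koszul complex of $Q$ on $M$ is $\chi_1(Q;M)=\ell(M/QM)-\e_Q^0(M)$, by Serre's formula. Given elements $a_1,a_2,\ldots$ of $A$, we put $Q_i=(a_1,\ldots,a_i)$ and $Q_0=(0)$. One calls $a_1,\ldots,a_d$ a \emph{$d$-sequence} on $M$ if $Q_{i-1}M:_Ma_ia_j=Q_{i-1}M:_Ma_j$ whenever $1\le i\le j\le d$. Here is the main theorem of \cite{GO}.

\begin{thm}[{\cite[Theorem 1.3]{GO}}]\label{thm1}
Suppose that $\dim M=d$, and let $Q$ be a parameter ideal of $A$. The following are equivalent.
\begin{enumerate}
\item[(1)] $\chi_1(Q;M)=\hdeg_Q(M)-\e_Q^0(M)$.
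\item[(2)] {\rm(a)} $(-1)^i\e_Q^i(M)=\T_Q^i(M)$ for $1\le i\le d$, and

\noindent{\rm(b)} $\ell(M/Q^{n+1}M)=\sum_{i=0}^d(-1)^i\e_Q^i(M)\binom{n+d-i}{d-i}$ for every $n\ge0$.
\end{enumerate}
These conditions imply that
\begin{enumerate}
\item[(i)] $Q$ is generated by a $d$-sequence $a_1,\ldots,a_d$ on $M$, and
\item[(ii)] $QM\cap\rmH_\m^0(M)=(0)$ and $Q\rmH_\m^j(M)=(0)$ for $1\le j\le d-2$.
\end{enumerate}
\end{thm}

The proof in \cite{GO} constructs the $d$-sequence by an induction which starts from the theory of standard parameter ideals. It obtains (b) from a theorem on $d$-sequences in rings, transferred to modules by idealization. A further induction follows each Hilbert coefficient through hyperplane sections to obtain (a).

None of these steps is needed here. We take general elements $a_1,\ldots,a_d$ of $Q$, filter $M$ by the saturations $U_i$ of $Q_iM$, and put $w_0=\ell(U_0)$ and $w_i=\ell(U_i/(U_{i-1}+a_iM))$. Then
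\[
\ell(M/Q^{n+1}M)\ \le\ \sum_{i=0}^dw_i\binom{n+i}{i}\ \le\ \sum_{i=0}^d\T_Q^{d-i}(M)\binom{n+i}{i}.
\]
Condition (1) says that the two ends agree for $n=0$, and condition (2) says that they agree for all $n$. Equality passes from $n=0$ to all $n$ on the left by the modular law, and on the right because $w_i\le\T_Q^{d-i}(M)$ for each $i$. All the Hilbert coefficients are thus found at once, and the $d$-sequence is a by-product. Apart from basic local cohomology, we quote only local duality and the existence of superficial elements.

The second theorem of \cite{GO} concerns \emph{unmixed} modules, those with $\dim A/\p=\dim M$ for every $\p\in\Ass M$.

\begin{thm}[{\cite[Theorems 1.4 and 4.2]{GO}}]\label{thm2}
Suppose that $M$ is unmixed of dimension $d\ge2$, and let $Q$ be a parameter ideal of $A$. Then the conditions of Theorem \ref{thm1} hold if and only if $\e_Q^1(M)=-\T_Q^1(M)$. In that case $\e_Q^d(M)=0$.
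\end{thm}

Several ingredients come from earlier work. The lemmas of Section 2 are essentially those of \cite[Theorem 2.13 and Proposition 2.14]{V} and \cite{GO}; we prove them in the form we need. For $I=\m$, the sum of the $w_i$ is Gunston's extremal degree $\operatorname{bdeg}$ \cite{G}. Proposition \ref{count} is a variant of Trung's bound \cite[Theorem 4.1]{T}. His bound is always exact at $n=0$, whereas with our coefficients exactness at $n=0$ forces exactness everywhere. The intersection formula \eqref{cap} and its inductive proof are modelled on arguments of Huneke \cite{H} and Trung \cite[Theorem 1.1]{T}. The use of a second general element in Section 4 is taken from \cite{GO}.

Section 2 treats general hyperplane sections. Theorem \ref{thm1} is proved in Section 3 and Theorem \ref{thm2} in Section 4, each as a case of a statement about an arbitrary $\m$-primary ideal $I$.

From now on $I$ is fixed and usually omitted from $\e_I^i$, $\T_I^i$, and $\hdeg_I$. An element is called regular on a module if it acts injectively. For a submodule $X$ of $M$ we put $\rmU(X)=\bigcup_{k>0}(X:_M\m^k)$, so that $\rmU(X)/X=\rmH_\m^0(M/X)$.

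\section{Preliminaries}

A statement holds for \emph{general} $a\in I$ if it holds whenever the class of $a$ lies in a suitable nonempty Zariski open subset of $I/\m I$. As $A/\m$ is infinite, finitely many such conditions can be imposed together, and the elements which satisfy them generate $I$. We use two standard facts.

\begin{fact}\label{dual}
The module $M_j$ is finitely generated and $\dim M_j\le j$. If $\dim M_j=j$, then $\dim A/\p=j$ for some $\p\in\Ass M$.
\end{fact}

Indeed, write $A$ as a quotient of a complete regular local ring $B$. Local duality gives $M_j\cong\Ext_B^{\dim B-j}(M,B)$. By the Auslander--Buchsbaum formula, every prime $\p$ of $B$ in the support of $M_j$ then satisfies $\dim B/\p+\depth M_\p\le j$.

\begin{fact}\label{sup}
Let $s\ge1$ and $W=\rmH_\m^0(M)$. A general $a\in I$ is regular on $M/W$, and $N=M/(W+aM)$ satisfies $\dim N=s-1$ and $\e^i(N)=\e^i(M)$ for $0\le i\le s-1$.
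\end{fact}

Indeed, a general $a$ is superficial for $M'=M/W$ (see \cite[Section 8.5]{HS}). As $\depth M'>0$, it is regular on $M'$ and $I^{n+1}M':_{M'}a=I^nM'$ for $n\gg0$. The Hilbert--Samuel polynomial of $N$ is therefore the first difference of that of $M'$, and hence of that of $M$.

\begin{lem}\label{finite}
Let $X\subseteq Y$ be finitely generated $A$-modules.
\begin{enumerate}
\item[(1)] If $\ell(X)<\infty$, then $\hdeg(Y)=\ell(X)+\hdeg(Y/X)$.
\item[(2)] If $\ell(Y/X)<\infty$, then $\hdeg(Y)\le\hdeg(X)+\ell(Y/X)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\dim Y>0$, and we compare the defining sums term by term. In (1), passing to $Y/X$ lowers $\ell(Y_0)$ by $\ell(X)$ and changes no other term. In (2) we have $\e^0(Y)=\e^0(X)$, and the local cohomology sequence gives
\[
\ell(Y_0)\le\ell(X_0)+\ell(Y/X),\qquad Y_1\hookrightarrow X_1,\qquad Y_j\cong X_j\quad(j\ge2).
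\]
For a module $L$ of dimension at most one, $\hdeg(L)$ is $\ell(\rmH_\m^0(L))$, plus $\e^0(L)$ if $\dim L=1$. Neither summand grows on passing to a submodule, so $\hdeg(Y_1)\le\hdeg(X_1)$.
\end{proof}

\begin{lem}\label{section}
Let $s\ge1$ and $W=\rmH_\m^0(M)$. For general $a\in I$, the module $N=M/(W+aM)$ has the following properties.
\begin{enumerate}
\item[(1)] $\T^i(N)\le\T^i(M)$ for $0\le i\le s-1$.
\item[(2)] If $s\ge2$ and $\T^1(N)=\T^1(M)$, then $aM_j=(0)$ for $1\le j\le s-2$, and equality holds in {\rm(1)} for every $i$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{finite}(1) and \eqref{sum}, assertion (1) implies
\[
\hdeg(M/aM)\le\ell(W)+\hdeg(N)\le\hdeg(M).
\]
The inequality between the two ends is trivial for modules of finite length. By induction on $s$ we may therefore assume that $\hdeg(M_j/aM_j)\le\hdeg(M_j)$ for $j<s$. Fact \ref{sup} allows us to assume that each $(0):_{M_j}a$ has finite length, and it settles the case $i=0$. So let $s\ge2$. We may replace $M$ by $M/W$, since this changes neither $N$ nor $M_j$ for $j\ge1$.

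The sequence $0\to M\xrightarrow{a}M\to N\to0$ now yields exact sequences
\begin{equation}\label{les}
0\to M_{j+1}/aM_{j+1}\to N_j\to(0):_{M_j}a\to0.
\end{equation}
As $M_0=(0)$, we get
\begin{equation}\label{last}
\T^{s-1}(N)=\ell(N_0)=\ell(M_1/aM_1)\le\hdeg(M_1)=\T^{s-1}(M).
\end{equation}
For $1\le j\le s-2$, Lemma \ref{finite} gives
\begin{equation}\label{pascal}
\begin{split}
\hdeg(N_j)&\le\hdeg(M_{j+1})+\ell((0):_{M_j}a)\\
&\le\hdeg(M_{j+1})+\hdeg(M_j).
\end{split}
\end{equation}
Multiply by $\binom{s-i-2}{j-1}$ and sum over $1\le j\le s-i-1$. By Pascal's rule the result is (1) for $1\le i\le s-2$.

In (2) there is nothing more to prove if $s=2$. If $s\ge3$, every $j$ with $1\le j\le s-2$ has positive weight in the sum for $i=1$, so equality holds throughout \eqref{pascal}. This gives equality in (1) for $i\le s-2$. It also gives $\ell((0):_{M_j}a)=\hdeg(M_j)$, whence $aM_j=(0)$ by Lemma \ref{finite}(1). In particular $aM_1=(0)$, so \eqref{last} is an equality too.
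\end{proof}

\section{The first Euler characteristics and the homological degrees}

We call $a_1,\ldots,a_s\in I$ a \emph{general sequence} for $M$ if it is chosen as follows. Start from $N^{(0)}=M$. For $i=1,\ldots,s$, take $a_i$ so that Fact \ref{sup} and Lemma \ref{section} hold for $N^{(i-1)}$, and put
\[
N^{(i)}=N^{(i-1)}\big/\bigl(\rmH_\m^0(N^{(i-1)})+a_iN^{(i-1)}\bigr).
\]
Set $U_i=\rmU(Q_iM)$ for $0\le i\le s$. Since $Q_iM\subseteq U_{i-1}+a_iM\subseteq U_i$, we find successively that
\[
N^{(i)}=M/(U_{i-1}+a_iM),\qquad \rmH_\m^0(N^{(i)})=U_i/(U_{i-1}+a_iM)\qquad(1\le i\le s).
\]
As $\dim N^{(i)}=s-i$, we have a filtration
\[
\rmH_\m^0(M)=U_0\subseteq U_1\subseteq\cdots\subseteq U_s=M
\]
in which $a_i$ is regular on $M/U_{i-1}$. Put $w_i=\ell(\rmH_\m^0(N^{(i)}))$ for $0\le i\le s$.

Theorem \ref{thm1} will be read off from the next result.

\begin{thm}\label{main1}
Let $s\ge1$. For all $n\ge0$,
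\begin{equation}\label{bound}
\ell(M/I^{n+1}M)\le\sum_{i=0}^s\T^i(M)\binom{n+s-i}{s-i}.
\end{equation}
Suppose that equality holds for $n=0$, that is, $\ell(M/IM)=\hdeg(M)$. Then
\begin{enumerate}
\item[(1)] equality holds for all $n\ge0$,
\item[(2)] $U_i\cap IM=Q_iM$ for $0\le i\le s$ and every general sequence, and
\item[(3)] $I\rmH_\m^j(M)=(0)$ for $1\le j\le s-2$.
\end{enumerate}
\end{thm}

The proof rests on a count in which homological degrees play no part.

\begin{prop}\label{count}
We have $\ell(M/I^{n+1}M)\le\sum_{i=0}^sw_i\binom{n+i}{i}$ for all $n\ge0$. If equality holds for $n=0$, then it holds for all $n\ge0$, and
\begin{equation}\label{cap}
U_i\cap I^{n+1}M=Q_iI^nM\qquad(0\le i\le s,\ n\ge0).
\end{equation}
\end{prop}

\begin{proof}
Put $f_i(n)=\ell(M/(U_i+I^{n+1}M))$, so that $f_i(-1)=0$ and $f_s=0$. For $n\ge0$ we have
\begin{equation}\label{step0}
\ell(M/I^{n+1}M)-f_0(n)=\ell\Bigl(\frac{U_0}{U_0\cap I^{n+1}M}\Bigr)\le w_0
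\end{equation}
and, for $1\le i\le s$,
\begin{equation}\label{step}
\begin{split}
f_{i-1}(n)-f_i(n)&=\ell\Bigl(\frac{U_i}{U_{i-1}+(U_i\cap I^{n+1}M)}\Bigr)\\
&\le\ell\Bigl(\frac{U_i}{U_{i-1}+a_iI^nM}\Bigr)=w_i+f_{i-1}(n-1).
\end{split}
\end{equation}
The last equality holds because $a_i$ is regular on $M/U_{i-1}$. Summing over $n$ gives $f_{i-1}(n)\le\sum_{k=0}^n(w_i+f_i(k))$. Starting from $f_s=0$, we arrive at $f_0(n)\le\sum_{i=1}^sw_i\binom{n+i}{i}$, and \eqref{step0} gives the bound. If \eqref{cap} holds, then \eqref{step0} and \eqref{step} are equalities, and the bound is attained for every $n$.

It remains to derive \eqref{cap} from equality at $n=0$. For $n=0$ the bound is the sum of \eqref{step0} and the inequalities \eqref{step}. So $U_0\cap IM=(0)$ and $U_i\cap IM\subseteq U_{i-1}+a_iM$ for $i\ge1$. By induction on $i$,
\[
U_i\cap IM=(U_{i-1}\cap IM)+a_iM=Q_iM.
\]
This is \eqref{cap} for $n=0$. In particular $IM=Q_sM$, which gives \eqref{cap} for $i=s$ and all $n$. For $n>0$ and $i<s$ we use ascending induction on $n$ and descending induction on $i$. Since $U_i\subseteq U_{i+1}$ and $a_{i+1}$ is regular on $M/U_i$,
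\begin{align*}
U_i\cap I^{n+1}M&=U_i\cap Q_{i+1}I^nM=Q_iI^nM+a_{i+1}(U_i\cap I^nM)\\
&=Q_iI^nM+a_{i+1}Q_iI^{n-1}M=Q_iI^nM.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Take any general sequence. Lemma \ref{section}(1) gives
\begin{equation}\label{chain}
w_i=\T^{s-i}(N^{(i)})\le\cdots\le\T^{s-i}(N^{(0)})=\T^{s-i}(M)\qquad(0\le i\le s).
\end{equation}
With Proposition \ref{count} this proves \eqref{bound}, and for $n=0$ it reads
\[
\ell(M/IM)\le\sum_{i=0}^sw_i\le\sum_{i=0}^s\T^{s-i}(M)=\hdeg(M).
\]
If the two ends agree, then $w_i=\T^{s-i}(M)$ for each $i$, and Proposition \ref{count} gives (1) and (2). For (3) let $s\ge3$. Equality in \eqref{chain} for $i=s-1$ shows that $\T^1(N^{(1)})=\T^1(M)$. By Lemma \ref{section}(2), $a_1$ kills $M_j$, and hence $\rmH_\m^j(M)$, for $1\le j\le s-2$. The possible choices of $a_1$ generate $I$, so (3) follows.
\end{proof}

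\begin{proof}[Proof of Theorem \ref{thm1}]
Take $I=Q$. Condition (1) is equality in \eqref{bound} for $n=0$, and condition (2) is equality in \eqref{bound} for all $n\ge0$. Theorem \ref{main1} shows that they are equivalent and imply (ii).

For (i), choose a general sequence with $a_i\notin Q_{i-1}+\m Q$ for each $i$. This is possible because $Q/\m Q$ has dimension $d$, and then $Q=(a_1,\ldots,a_d)$. Suppose that $x\in M$ and $a_ia_jx\in Q_{i-1}M$. As $a_i$ is regular on $M/U_{i-1}$, we get $a_jx\in U_{i-1}\cap QM=Q_{i-1}M$. So $a_1,\ldots,a_d$ is a $d$-sequence on $M$.
\end{proof}

The following module version of \cite[Example 4.5]{GO} illustrates the count.

\begin{ex}\label{ex}
Let $A=k[[x,y]]$ with $k$ an infinite field, $Q=\m$, and $M=A\oplus A/(y^r)$ with $r\ge1$. For the sequence $x,y$ we have $U_0=(0)$ and $U_1=xA\oplus A/(y^r)$. Since $M_1\cong A/(y^r)$,
\[
(w_0,w_1,w_2)=(0,r,1)=(\T^2(M),\T^1(M),\T^0(M)).
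\]
As $\ell(M/QM)=2$, the conditions of Theorem \ref{thm1} hold exactly when $r=1$. In that case $\ell(M/Q^{n+1}M)=\binom{n+2}{2}+(n+1)$ for all $n\ge0$.
\end{ex}

\section{The first Hilbert coefficients and the homological torsions}

For $n\gg0$ the two sides of \eqref{bound} are polynomials with the same leading term. Comparing the next terms gives
\begin{equation}\label{e1}
-\e^1(M)\le\T^1(M)\qquad(s\ge1),
\end{equation}
which for parameter ideals is due to \cite{GGHOPV}. The case of equality is as follows.

\begin{thm}\label{main2}
Let $s\ge1$, and assume that $\rmH_\m^0(M)=(0)$ and $\dim M_{s-1}<s-1$. If $-\e^1(M)=\T^1(M)$, then $\ell(M/IM)=\hdeg(M)$.
\end{thm}

We need one lemma about two hyperplane sections.

\begin{lem}\label{two}
Let $a,b\in\m$ both be regular on $M$. If $a$ is regular on $M/\rmU(bM)$ and $b\rmH_\m^1(M)=(0)$, then $\rmU(aM)\cap\rmU(bM)\subseteq aM$.
\end{lem}

\begin{proof}
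Let $z\in\rmU(aM)\cap\rmU(bM)$. For $k\gg0$,
\[
\m^kz\subseteq aM\cap\rmU(bM)=a\rmU(bM)\subseteq\rmU(abM),
\]
so $z\in\rmU(abM)$. The connecting homomorphisms embed $\rmH_\m^0(M/abM)$ and $\rmH_\m^0(M/aM)$ into $\rmH_\m^1(M)$. Under these embeddings the natural map $\rmH_\m^0(M/abM)\to\rmH_\m^0(M/aM)$ is multiplication by $b$, so it is zero. Hence $z\in aM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We use induction on $s$. If $s=1$, then $\e^1(M)=0$, so $\ell(M/I^{n+1}M)=(n+1)\e^0(M)$ for $n\gg0$. By \eqref{step}, $\ell(I^nM/I^{n+1}M)\le w_1=\e^0(M)$ for every $n\ge0$. All these inequalities must be equalities, and so $\ell(M/IM)=\e^0(M)=\hdeg(M)$.

Let $s\ge2$. For general $a\in I$ put $N=M/aM$ and $L=N/\rmH_\m^0(N)=M/\rmU(aM)$. We first show that
\begin{equation}\label{three}
\hdeg(N)=\hdeg(M),\qquad a\rmH_\m^1(M)=(0),\qquad\ell(L/IL)=\hdeg(L).
\end{equation}
By Fact \ref{sup}, \eqref{e1}, and Lemma \ref{section}(1),
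\[
\T^1(M)=-\e^1(M)=-\e^1(N)\le\T^1(N)\le\T^1(M).
\]
So Lemma \ref{section}(2) applies. Together with \eqref{sum} it gives the first assertion of \eqref{three}, and for $s\ge3$ it gives the second. For $s=2$, the module $M_1$ has finite length by hypothesis, and the second assertion follows from equality in \eqref{last}.

For the third we check the hypotheses of the theorem for $L$. Passing from $N$ to $L$ lowers both sides of \eqref{bound} by $\ell(\rmH_\m^0(N))$ when $n\gg0$, so $-\e^1(L)=\T^1(L)$. Clearly $L_0=(0)$, which suffices if $s=2$. If $s\ge3$, then $L_{s-2}\cong N_{s-2}$. Hence \eqref{les} and Fact \ref{sup} give
\[
\dim L_{s-2}\le\max\{\dim M_{s-1}-1,\,0\}<s-2.
\]
Induction now completes the proof of \eqref{three}.

Fix a general $b\in I$, so that \eqref{three} holds for $b$ and $L'=M/\rmU(bM)$. Then choose $a$ general for both $M$ and $L'$. Theorem \ref{main1}(2), applied to $L'$ with $a_1=a$, gives $\rmU(aL')\cap IL'=aL'$. Thus every $x\in\rmU(aM)\cap IM$ has the form $ay+z$ with $y\in M$ and $z\in\rmU(bM)$. Since $z=x-ay$ also lies in $\rmU(aM)$, Lemma \ref{two} shows that $x\in aM$. This means that $\rmH_\m^0(N)\cap IN=(0)$. By \eqref{three} and Lemma \ref{finite}(1),
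\[
\ell(M/IM)=\ell(N/IN)=\ell(\rmH_\m^0(N))+\ell(L/IL)=\hdeg(N)=\hdeg(M).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
As $M$ is unmixed, $\rmH_\m^0(M)=(0)$, and $\dim M_{d-1}<d-1$ by Fact \ref{dual}. If $\e_Q^1(M)=-\T_Q^1(M)$, then Theorem \ref{main2} gives condition (1) of Theorem \ref{thm1}. The converse and the vanishing of $\e_Q^d(M)$ are contained in condition (2)(a).
\end{proof}

The assumption on $M_{s-1}$ in Theorem \ref{main2} cannot be dropped. The module of Example \ref{ex} has positive depth and $-\e^1(M)=r=\T^1(M)$, but $\ell(M/QM)<\hdeg(M)$ for $r\ge2$.

\end{document}
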